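\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\overline{\mathbb{P}}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Side}{\mathsf{Side}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Contact process in random environment]{The asymptotic shape of the contact process in random environment without uniform supercriticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

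\begin{abstract}
We prove asymptotic shape theorems for the contact process on $\Zd$, $d\ge2$, in static random environments that may contain arbitrarily large subcritical regions. For i.i.d.\ rates, with infection rates bounded below and recovery rates bounded above, the shape theorem holds on $\Zd$ if and only if the process can survive in a half-space. On the half-space itself, survival alone implies the shape theorem. For stationary ergodic environments, we give a sufficient condition on the lifetime of the process in cubes. The proofs rely on a coupling estimate that is valid in every environment.

\vspace{0.1cm}
\noindent\emph{Key words}: random growth, contact process, random environment, shape theorem, extinction time.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines for which i.i.d.\ environments the contact process on $\Zd$, $d\ge2$, obeys a shape theorem. Each edge $e$ carries an infection rate $\lambda_e$ and each site $x$ a recovery rate $\delta_x$. These rates are random and do not change with time. Let $H_t$ be the set of sites infected before time $t$. Garet and Marchand \cite{GM08,GM12} proved that $H_t/t$ converges, on survival, to the unit ball of a norm, when $\delta_x=1$ and the stationary rates $\lambda_e$ lie in a compact subinterval of $(\lambda_c(\Zd),\infty)$. Under that hypothesis every region of the environment is supercritical.

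Our main result replaces it by a necessary and sufficient condition. Let the rates be i.i.d., with $\lambda_e\ge\lambda_{\min}$ and $\delta_x\le\delta_{\max}$ for some arbitrary positive constants. Then
\begin{center}
\emph{the shape theorem holds on $\Zd$ if and only if\\ the process survives with positive probability in a half-space.}
\end{center}
The infection rates may be unbounded and may take values far below $\lambda_c(\Zd)$. We also prove a theorem for stationary ergodic environments which, for $d\ge2$, contains the shape theorem of Garet and Marchand.

Bramson, Durrett and Schonmann \cite{BDS} found that in dimension one the process can survive without growing linearly, and conjectured that this cannot happen when $d\ge2$. Under the hypothesis of uniform supercriticality, Garet and Marchand also studied large deviations \cite{GM14}. Beyond that hypothesis, the closest work is by Chen and Yao \cite{CY,YC}. They adapted the block construction of Barsky, Grimmett and Newman \cite{BGN} to i.i.d.\ infection rates on a half-space. They obtained a linear bound on the time needed to cross their blocks, and the complete convergence theorem on the half-space. These papers and the survey \cite{Yao} give no shape theorem and leave the whole space open.

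We prove the shape theorem on the half-space under the sole assumption of survival there. We do \emph{not} prove the conjecture on $\Zd$, and we do not treat vanishing infection rates. Our equivalence shows that, for the environments above, the shape-theorem form of the conjecture is exactly the statement that survival in $\Zd$ implies survival in a half-space. The corresponding equality of critical values is asked for in \cite{Yao}. For Bernoulli percolation the analogous statement comes from the Grimmett--Marstrand theorem \cite{GrM} and, at criticality, from the recently proved Kozma--Nitzan inequality \cite{KN,Jo}. Both use that a site, once reached, can be used freely. Here it can be used only while it is infected.

The proof has two parts, linked by the lifetime of the process in a finite cube.
\begin{itemize}
\item In any environment, two long infection paths in a cube of side $r$ become connected within time $e^{Cr}$. So cubes that live much longer than this reinforce one another. For $d\ge2$ this improves from scale to scale, and gives estimates strong enough for a shape theorem. Schapira and Valesin \cite{SV}, following \cite{MMVY}, combined a coupling estimate and a product of lifetimes in this way for a constant rate $\lambda>\lambda_c(\Z)$. Their coupling uses the supercriticality of line segments, which we do not have. We use a variance inequality instead.
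\item Survival in a half-space forces such long lifetimes. The block construction uses each region of space only once, whereas a long life in a cube requires using the same environment again and again. The difficulty is that the process might be drawn to the rare places from which it cannot go on. We exclude this by showing that it visits a positive fraction of a large region.
\end{itemize}
To pass from the estimates to the shape, we use the essential hitting times and the almost subadditive ergodic theorem of Garet and Marchand. Their bounds, uniform in the environment, are no longer available and are replaced by moment bounds.

\section{Model and results}

\subsection{Environment}
Throughout, $d\ge2$ and $\|\cdot\|$ is the supremum norm. We set $B_r(x)=\{y\in\Zd:\|y-x\|\le r\}$, $B_r=B_r(0)$ and $\HH=\{x\in\Zd:x_1\ge0\}$. A cube of side $r$ is a translate of $Q_r=\{0,\dots,r-1\}^d$. The constants $C,c$ may change from line to line. A sequence is \emph{negligible} if it is $O(n^{-k})$ for every $k$.

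Fix $\lambda_{\min}>0$ and $\delta_{\max}<\infty$. An environment, denoted by $\lambda$, consists of rates $\lambda_e\in[\lambda_{\min},\infty)$ on the edges and $\delta_x\in(0,\delta_{\max}]$ on the sites. Raising infection rates or lowering recovery rates makes it larger. We write $x.\lambda$ for the environment seen from $x$. The law $\nu$ of $\lambda$ is stationary and ergodic under the action of $\Zd$. It is \emph{i.i.d.}\ if all rates are independent, with one law for edges and one for sites. We always assume that $\nu$ is i.i.d.\ or that the infection rates are bounded by a constant.

\subsection{Graphical construction}
We follow Harris \cite{Ha}. Each edge carries a unit Poisson process on $\R_+\times\R_+$, and each site one on $\R_+\times[0,\delta_{\max}]$. A point $(t,u)$ of the edge $e$ is a \emph{bridge} at time $t$ if $u\le\lambda_e$. A point $(t,u)$ of the site $x$ is a \emph{cross} if $u\le\delta_x$. A \emph{path} moves forward in time, avoids crosses, and may jump along bridges. We write $(x,s)\to(y,t)$ if a path joins these points, and set $\xi^A_t=\{y:(x,0)\to(y,t)\text{ for some }x\in A\}$. The process \emph{confined} to a set uses only paths inside that set. A path is \emph{sure} if it meets no Poisson point of a site and only uses bridges with $u\le\lambda_{\min}$. Sure paths do not depend on the environment.

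Let $\P_\lambda$ be the law in the environment $\lambda$, let $\P$ be its average over $\nu$, and let $\F_t$ be generated by the Poisson points up to time $t$. Time reversal preserves $\P_\lambda$. The FKG inequality holds under $\P_\lambda$, and under $\P$ when $\nu$ is i.i.d.

There is $M\ge1$ such that, for $t\ge1$,
\begin{equation}\label{speed}
\P(\text{a path starting in }\{0\}\times[0,1]\text{ leaves }B_{Mt}\text{ within time }t)\le e^{-t}.
\end{equation}
Indeed, erasing loops from such a path gives a self-avoiding lattice path of length $k=\lceil Mt\rceil$ whose edges carry bridges in chronological order before time $t+1$. For a given lattice path and $s>0$, this has probability at most $e^{s(t+1)}q^k$. Here $q$ is the mean of $\lambda_e/(\lambda_e+s)$ in the i.i.d.\ case, and its supremum in the bounded case. Choose $s$ with $q\le1/(2de)$, and $M=2s+1$.

\subsection{Essential hitting times}
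Let $\tau$ be the extinction time of $\xi^0$, let $\rho(\lambda)=\P_\lambda(\tau=\infty)$, and let $t(x)$ be the first time at which $x\in\xi^0_t$. When $\rho>0$ almost surely, set $\Pb_\lambda=\P_\lambda(\,\cdot\mid\tau=\infty)$ and $\Pb=\int\Pb_\lambda\,d\nu(\lambda)$.

The next definition is from \cite{GM08}. Fix $x$ and put $v_0=0$. Let $u_k$ be the first time $t\ge v_{k-1}$ with $x\in\xi^0_t$, and let $v_k$ be the time at which the process issued from $(x,u_k)$ dies. We call $[u_k,v_k]$ the $k$th \emph{attempt} at $x$. The essential hitting time $\sigma(x)$ is the starting time of the attempt that never ends. The map $\tilde\theta_x$ translates the environment by $x$ and the Poisson points by $(x,\sigma(x))$. Finally, let
\[
H_t=\{x:t(x)\le t\},\quad G_t=\{x:\sigma(x)\le t\},\quad
K'_t=\{x:\forall s\ge t,\ \xi^0_s(x)=\xi^{\Zd}_s(x)\}.
\]
A tilde on one of these sets means that $[0,1]^d$ has been added to it.

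\subsection{Lifetime of a cube}
For a cube $Q$, let $\tau_Q$ be the extinction time of the process confined to $Q$ and started from $Q$. Set
\[
\Gamma(Q)=\log\E_\lambda[\tau_Q].
\]
This is a continuous increasing function of the environment in $Q$. Since $\P_\lambda(\tau_Q>kt)\le\P_\lambda(\tau_Q>t)^k$, we have
\begin{equation}\label{life}
\P_\lambda(\tau_Q\le t)\le t\,e^{-\Gamma(Q)}.
\end{equation}
Our hypothesis on a general environment is
\begin{equation}\tag{L}
\nu\bigl(\Gamma(Q_r)<r^{3/2}\bigr)\le\exp(-r^{3/2})\quad\text{for all large }r.
\end{equation}

\subsection{Organization of the paper and results}

\begin{theorem}[Asymptotic shape theorem]\label{thshape}
Assume \textup{(L)}. Then $\rho>0$ almost surely, and there is a deterministic norm $\mu$ on $\R^d$, with unit ball $A_\mu$, such that for every $\epsilon>0$, $\Pb$-almost surely, for all large $t$,
\[
(1-\epsilon)A_\mu\subset\frac{\tilde K'_t\cap\tilde G_t}{t}\subset\frac{\tilde H_t}{t}\subset(1+\epsilon)A_\mu .
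\]
\end{theorem}

\begin{theorem}[Characterization]\label{thequiv}
There is a constant $a_0=a_0(d,\lambda_{\min},\delta_{\max})$ such that, for i.i.d.\ $\nu$, the following are equivalent.
\begin{enumerate}
\item[(i)] The process started from $0$ and confined to $\HH$ survives with positive probability.
\item[(ii)] For some $r$, $\nu(\Gamma(Q_r)>a_0r)>1/2$.
\item[(iii)] Condition \textup{(L)} holds.
\item[(iv)] The conclusion of Theorem~\ref{thshape} holds.
\item[(v)] With positive probability, there is $c>0$ with $B_{ct}\subset H_t$ for all large $t$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Shape theorem in the half-space]\label{thhalf}
Let $\nu$ be i.i.d., and let $t_\HH(x)$ be the hitting time of $x$ by the process started from $0$ and confined to $\HH$. Almost surely on the event that this process survives,
\[
t_\HH(x)=\mu(x)+o(\|x\|)\quad\text{as }\|x\|\to\infty,\ x\in\HH,
\]
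where $\mu$ is the norm of the whole space.
\end{theorem}

\begin{coro}\label{cor}
\textup{(a)} Theorem~\ref{thshape} applies to every $\nu$ that stochastically dominates an i.i.d.\ law satisfying \textup{(i)}.

\textup{(b)} The set of i.i.d.\ laws satisfying \textup{(i)--(v)} is open for weak convergence of the two marginals.

\textup{(c)} Multiply the infection rates of an i.i.d.\ environment by $\beta>0$, and let $\beta_\HH$ be the critical value for survival in $\HH$. Then the shape theorem holds on $\Zd$ if and only if $\beta>\beta_\HH$.
\end{coro}

By \cite{BG}, the homogeneous process with rate above $\lambda_c(\Zd)$ satisfies (i). So (a) contains the shape theorem of \cite{GM08,GM12} for $d\ge2$.

The shape theorems rest on the following estimate. Given $n$, put $\ell=\ell(n)=\lceil n^{1/10}\rceil$. A space-time point \emph{has a future} if a path of duration $\ell$ starts there, and \emph{has a past} if such a path ends there.

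\begin{prop}\label{propG}
Assume \textup{(L)}. Let $\G_n$ be the event that, for all $x,y\in B_{n^2}$ and $s,t\in[0,n^2]$:
\begin{enumerate}
\item[(G1)] every path of duration at most $\ell$ that starts or ends at $(x,s)$ stays in $B_{M\ell}(x)$;
\item[(G2)] if $(x,s)$ has a future, $(y,t)$ has a past and $t-s\ge\ell(\|x-y\|+\ell)$, then $(x,s)\to(y,t)$;
\item[(G3)] every interval of length $2\ell^2$ in $[0,n^2]$ contains an integer $k$ such that $(x,k)$ has a past.
\end{enumerate}
Then $\P(\G_n^c)$ is negligible. The same holds for the event $\G_n^\HH$ obtained by restricting all sites and paths to $\HH$.
\end{prop}

We admit this proposition in Section~\ref{secsigma}, which controls $\sigma$, and in Section~\ref{secshape}, which proves the shape theorems. It is proved in Section~\ref{secgrowth}, together with (ii)$\Rightarrow$(iii). Section~\ref{sechalf} completes the proof of Theorem~\ref{thequiv}. An appendix states the results that we quote.

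\section{Properties of the essential hitting times}\label{secsigma}

We assume (L), and $n$ is always large. By (G2) and (G3), on $\G_n$, if $x,y\in B_{n^2}$ and $(x,s)$ has a future, then
\begin{equation}\label{visit}
\begin{gathered}
\text{the process issued from $(x,s)$ visits $y$ during every}\\
\text{subinterval of $[s,n^2]$ of length $\ell(\|x-y\|+3\ell)$.}
\end{gathered}
\end{equation}
When $\|x-y\|\le M\ell$, this length is at most $n^{1/4}$.

\subsection{First properties}

\begin{lemma}\label{first}
The sequence $\P(n<\tau<\infty)$ is negligible, and $1/\rho$ has finite moments of all orders. Almost surely on survival, every site is infected at arbitrarily large times.
\end{lemma}

\begin{proof}
By \eqref{visit}, on $\G_m$ the inequality $\tau>\ell(m)$ implies $\tau>\ell(m+1)$. Hence $\P(\ell(n)<\tau<\infty)\le\sum_{m\ge n}\P(\G_m^c)$, which is negligible.

By (G3) and time reversal, $\P_\lambda(\G_n)\le(2\ell^2+1)\P_\lambda(\tau>\ell)$. By Markov's inequality, outside a set of environments of negligible measure, we therefore have $\P_\lambda(\tau>\ell)\ge2/n$ and $\P_\lambda(\ell<\tau<\infty)\le1/n$. So $\nu(\rho<1/n)$ is negligible. The last claim follows from \eqref{visit} and the Borel--Cantelli lemma.
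\end{proof}

In particular $\Pb(E)\le\|1/\rho\|_{L^2(\nu)}\P(E)^{1/2}$, so negligible bounds pass from $\P$ to $\Pb$. By the strong Markov property, there are more than $k$ attempts at $x$ with $\P_\lambda$-probability at most $(1-\rho(x.\lambda))^k$. Thus $\sigma(x)$ is well defined $\Pb$-almost surely.

The next lemma and its proof are those of \cite[Section~3]{GM08}.

\begin{lemma}\label{regen}
Let $A\in\F_t$, let $I\subset[t,\infty)$ be a Borel set, and let $B$ be an event. For $\nu$-almost every $\lambda$,
\[
\Pb_\lambda\bigl(A,\ \sigma(x)\in I,\ \tilde\theta_x^{-1}B\bigr)=\Pb_\lambda\bigl(A,\ \sigma(x)\in I\bigr)\,\Pb_{x.\lambda}(B).
\]
\end{lemma}

\begin{proof}
Up to a null set, $\{\tau=\infty\}$ is the disjoint union of the events $\{u_k<\infty,\,v_k=\infty\}$. Since $A\cap\{u_k\in I\}\in\F_{u_k}$, the strong Markov property shows that the left side equals
\[
\rho(\lambda)^{-1}\sum_k\P_\lambda(A,\,u_k\in I)\,\rho(x.\lambda)\,\Pb_{x.\lambda}(B).
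\]
Compare with the case where $B$ is the whole space.
\end{proof}

Consequently $\tilde\theta_x$ preserves $\Pb$. Given $x_1,\dots,x_k$, the variables $Z_i=\sigma(x_i)\circ\tilde\theta_{x_{i-1}}\circ\dots\circ\tilde\theta_{x_1}$ are independent under $\Pb_\lambda$, and $Z_i$ has the law of $\sigma(x_i)$ in the environment seen from $x_1+\dots+x_{i-1}$. By concatenation of paths,
\begin{equation}\label{chain}
t(x_1+\dots+x_k)\le Z_1+\dots+Z_k .
\end{equation}

\subsection{The subadditivity defect and the gap $\sigma(x)-t(x)$}

\begin{prop}\label{defect}
Let $\Delta(x,y)=(\sigma(x+y)-\sigma(x)-\sigma(y)\circ\tilde\theta_x)^+$. For all $p\ge1$ and all $x$, we have $\Eb[\sigma(x)^p]<\infty$. Moreover $\sup_{x,y}\Eb[\Delta(x,y)^p]<\infty$, and $\Pb$-almost surely $\sigma(x)-t(x)\le3\sqrt{\|x\|}$ for all but finitely many $x$.
\end{prop}

\begin{proof}
Let $\mathcal R_n(z)$ be the event that there are at most $n^{1/4}$ attempts at $z$, and that each finite one lasts at most $n^{1/4}$. By the strong Markov property and stationarity,
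\[
\P(\mathcal R_n(z)^c)\le\int(1-\rho)^{\lfloor n^{1/4}\rfloor}\,d\nu+n^{1/4}\,\P(n^{1/4}<\tau<\infty).
\]
This is negligible, uniformly in $z$.

Suppose that $\tau=\infty$, that $\mathcal R_n(z)$ holds, and that $\xi^0$ visits $z$ during every subinterval of $J=[T,T+3\sqrt n]$ of length $n^{1/4}$. Then $\sigma(z)\le T+3\sqrt n$. Otherwise $J$ would be covered by at most $n^{1/4}$ finite attempts and $n^{1/4}$ periods during which $z$ is healthy, each meeting $J$ in length at most $n^{1/4}$. We apply this three times, using \eqref{visit}.

With $z=x$ fixed and $T=0$, on $\G_n\cap\mathcal R_n(x)$, we get the moments of $\sigma(x)$.

With $z=x+y$ and $T=\sigma(x)+\sigma(y)\circ\tilde\theta_x$, the point $(z,T)$ is infected and starts an infinite path. So $\Delta(x,y)\le3\sqrt n$ on $\mathcal R_n(z)\cap(\tilde\theta_y\circ\tilde\theta_x)^{-1}\G_n$. The complement of this event is negligible, uniformly in $x,y$.

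Finally take $z=x$, $n=\|x\|$ and $T=t(x)$. On $\G_n$ we have $\ell<t(x)\le n^2/2$, by (G1) and \eqref{visit}. At time $t(x)-\ell$, the path that reaches $x$ is at a point of $B_{M\ell}(x)$ which has a future. Hence $\sigma(x)\le t(x)+3\sqrt n$ on $\G_n\cap\mathcal R_n(x)$, and the Borel--Cantelli lemma concludes.
\end{proof}

\section{Asymptotic shape theorems}\label{secshape}

\subsection{Equicontinuity}
Averaging over lattice paths is a familiar device in stationary first-passage percolation; see \cite{Bo}.

\begin{lemma}\label{holder}
Assume \textup{(L)}. Then $\Pb$-almost surely, for all large $n$ and all $x,y\in B_n$,
\[
|t(x)-t(y)|\le C\sqrt{n\|x-y\|}+Cn^{3/4}.
\]
\end{lemma}

\begin{proof}
Let $m(z)=\sum_e\Eb_{z.\lambda}[\sigma(e)]$, the sum being over the $2d$ unit vectors. This stationary field has all moments. By the ergodic theorem, $\sum_{z\in B_{3n}}m(z)^{2d}\le Cn^d$ for large $n$.

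Let $D=\|x-y\|\ge1$, and pick $w$ uniformly in $B_D(x)$. Join $x$ to $w$, then $w$ to $y$, by shortest lattice paths that stay within a bounded distance of the straight segments. A site $z\in B_D(x)$ is used with probability at most $C(1+\|z-x\|)^{1-d}+C(1+\|z-y\|)^{1-d}$. By H\"older's inequality with exponent $2d$, the mean of the sum of $m$ along the path is at most $C\sqrt{nD}$. Choose a $w$ that minimizes this sum. The resulting path depends only on $\lambda$, has at most $Cn$ steps, and visits each site at most twice.

By \eqref{chain}, $t(y)\le\sigma(x)+\sum_iZ_i$, with one term $Z_i$ for each step. Under $\Pb_\lambda$ these terms are independent, and the sum of their means is at most $C\sqrt{nD}$. The Marcinkiewicz--Zygmund inequality, integrated over $\nu$, gives for every $p\ge2$
\[
\Eb\Bigl|\sum_i(Z_i-\Eb_\lambda Z_i)\Bigr|^p\le C_p\,n^{p/2-1}\,|B_{3n}|\max_e\Eb[\sigma(e)^p].
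\]
So a deviation larger than $n^{3/4}$ has negligible probability. Conclude with the Borel--Cantelli lemma and Proposition~\ref{defect}.
\end{proof}

\subsection{Proof of Theorem~\ref{thshape}}

\emph{Directional limits.} Apply (A1) of the appendix with $f_n=\sigma(nx)$ and $\theta_n=\tilde\theta_{nx}$. Proposition~\ref{defect} gives the moment bounds. The last hypothesis holds because, by \eqref{chain}, the positive part in question is at most $\sigma(nkx)-t(nkx)=o(n)$. So $\sigma(nx)/n$ and $t(nx)/n$ converge $\Pb$-almost surely to a common limit $\mu(x)$, which is finite by Lemma~\ref{holder}.

\emph{The limit is deterministic.} We have $t(y+nx)\le\sigma(y)+t(nx)\circ\tilde\theta_y$, and $t(y+nx)=t(nx)+o(n)$ by Lemma~\ref{holder}. Hence $\mu(x)\le\mu(x)\circ\tilde\theta_y$, with almost sure equality because $\tilde\theta_y$ preserves $\Pb$. Let $B=\{\mu(x)\le c\}$. Lemma~\ref{regen} gives $\Pb_\lambda(B)=\Pb_{y.\lambda}(B)$, so $\Pb_\lambda(B)$ is constant by ergodicity. With $I=[t,\infty)$ and $\|y\|\to\infty$, the same lemma shows that $B$ is independent of $\F_t$ under $\Pb_\lambda$, for every $t$. Thus $\Pb(B)\in\{0,1\}$.

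\emph{Uniformity.} Clearly $\mu(kx)=k\mu(x)$ for integers $k\ge0$. Convergence in probability in \eqref{chain} gives $\mu(x+y)\le\mu(x)+\mu(y)$, and \eqref{speed} gives $\mu(x)\ge\|x\|/M$. So $\mu$ extends to a positively homogeneous, subadditive, Lipschitz function on $\R^d$. Given $\epsilon>0$, there is a finite set of integer vectors such that every large $x$ lies within $\epsilon\|x\|$ of a positive integer multiple of one of them. Lemma~\ref{holder} and Proposition~\ref{defect} then yield
\[
t(x)=\mu(x)+o(\|x\|)\quad\text{and}\quad\sigma(x)=\mu(x)+o(\|x\|)\qquad\Pb\text{-a.s.}
\]

\emph{The coupled zone.} Let $n=\|x\|$, and suppose that $\tau=\infty$ and that $\G_m$ holds for all $m\ge n$. Let $s\ge t(x)+\sqrt n$ and $x\in\xi_s^{\Zd}$. Then a path of duration $s$ ends at $(x,s)$. If $s\le n^2$, apply (G2) from the point occupied at time $t(x)-\ell$ by the path that reaches $x$. If $s>n^2$, apply (G2) at scale $m=\lceil s\rceil$ from $(0,0)$. In both cases $x\in\xi^0_s$. So $x\in K'_{t(x)+\sqrt n}$, and the inclusions of the theorem follow.

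\emph{Symmetry.} By time reversal and stationarity, $\P(nx\in\xi^0_{cn})=\P(-nx\in\xi^0_{cn})$. If $c<\mu(-x)$, the right side tends to $0$. If $c>\mu(x)$, the previous step, FKG and time reversal bound the left side from below by
\[
\P(\tau=\infty,\ nx\in\xi^{\Zd}_{cn})-o(1)\ge\int\rho(\lambda)\rho(nx.\lambda)\,d\nu-o(1)\ge\|1/\rho\|_{L^2(\nu)}^{-2}-o(1).
\]
Hence $\mu(-x)\le\mu(x)$ for all $x$, and $\mu$ is a norm. \qed

\subsection{Proof of Theorem~\ref{thhalf}}
We may assume (i). Then (L) holds by Theorem~\ref{thequiv}, whose proof does not use this subsection. Since $t_\HH\ge t$, only the upper bound is needed.

Let $X(z)$ be the first time $t$ such that $(0,s)\to(z,t)$ for some $s\ge0$. Restart the process from $0$ each time it dies, and let $S$ be the starting time of the run that survives. By Lemma~\ref{first}, $S$ has all moments. The configuration shifted by $S$ has law $\Pb$. By \eqref{chain}, $t(z)/\|z\|$ is bounded in every $L^p(\Pb)$. Hence $X(z)/\|z\|$ is bounded in every $L^p(\P)$, and $\E[X(z)]\le\mu(z)+o(\|z\|)$.

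Let $x\in\HH$, $n=\|x\|$ and $m=\lfloor\sqrt n\rfloor$. For $0\le i\le m$, let $y_i$ be a lattice point nearest to $n^{3/4}e_1+ix/m$. Put $s_0=n^{9/10}$. Let $X_i$ be the time elapsed after $s_i$ until $y_{i+1}$ is reached from $\{y_i\}\times[s_i,\infty)$ by a path inside $B_{n^{2/3}}(y_i)\subset\HH$, truncated at $n^{3/5}$. Put $s_{i+1}=s_i+X_i+n^{1/4}$.

By the moment bounds and \eqref{speed}, the truncation and the confinement matter only with negligible probability. So $\sum_i\E[X_i]\le\mu(x)+o(n)$. Under $\P_\lambda$ the $X_i$ are independent, and the law of $X_i$ depends only on the environment in $B_{n^{2/3}}(y_i)$. Under $\P$ they therefore split into $\lceil3n^{1/6}\rceil$ families of $O(n^{1/3})$ independent variables. Hoeffding's inequality in each family shows that $\P(\sum_iX_i>\mu(x)+\epsilon n)$ is negligible.

Suppose that $\G_n^\HH$ holds, that the confined process survives, and that no truncation occurs. By (G1), the path realizing $X_i$ lasts more than $2\ell$. Its point at time $\ell$ after its start has a past and lies in $B_{M\ell}(y_i)$. Its point at time $\ell$ before its end has a future and lies in $B_{M\ell}(y_{i+1})$. So (G2) joins $(0,0)$ to the first path, and each path to the next. The half-space version of \eqref{visit} joins the last path to $x$. Thus
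\[
t_\HH(x)\le2n^{9/10}+mn^{1/4}+\sum_iX_i,
\]
and the Borel--Cantelli lemma concludes. \qed

\section{Control of the growth by the lifetime of cubes}\label{secgrowth}

In this section, $C$ and the $a_i$ depend only on $d$, $\lambda_{\min}$ and $\delta_{\max}$. If $z,v$ belong to a cube $Q$ of side $r$, then making at most one step per unit of time gives
\begin{equation}\label{tunnel}
\P_\lambda\bigl((z,0)\to(v,dr)\text{ by a sure path in }Q\bigr)\ge e^{-Cr}.
\end{equation}

\subsection{A coupling estimate in an arbitrary environment}
A cube $Q$ \emph{merges} on $[s,t]$ if, for any two paths $\gamma,\gamma'$ in $Q$ defined on $[s,t]$, a path in $Q$ joins $(\gamma(s),s)$ to $(\gamma'(t),t)$. If $Q$ merges on a subinterval of $[s,t]$, then it merges on $[s,t]$.

\begin{lemma}\label{merge}
There is $a_1$ such that, for every $\lambda$ and every cube $Q$ of side $r$,
\[
\P_\lambda(Q\text{ does not merge on }[s,t])\le2^{-\lfloor(t-s)e^{-a_1r}\rfloor}.
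\]
\end{lemma}

\begin{proof}
All paths are confined to $Q$. Let $h=dr$, and let $p$ be the right side of \eqref{tunnel}. Fix $N\ge1$ and $x,y\in Q$. Set
\[
\eta_k=\{z:(x,0)\to(z,kh)\},\qquad\hat\eta_k=\{z:(z,kh)\to(y,Nh)\}.
\]
Let $f_k(A)=\P_\lambda(A\cap\hat\eta_k\ne\varnothing)$ and $q_k=f_k(Q)$. Then $Y_k=f_k(\eta_k)$ is the martingale $\P_\lambda((x,0)\to(y,Nh)\mid\F_{kh})$. For every $A\subset Q$,
\begin{equation}\label{sumv}
\sum_{v\in Q}\bigl(f_k(A\cup\{v\})-f_k(A)\bigr)=\E_\lambda\bigl[|\hat\eta_k|;\ A\cap\hat\eta_k=\varnothing\bigr]\ge q_k-f_k(A).
\end{equation}

Work on $\{\eta_{k-1}\neq\varnothing\}$, and let a prime denote conditioning on $\F_{(k-1)h}$. The event $E_v=\{v\in\eta_k\}$ is increasing, and $\P'(E_v)\ge p$. On $E_v$ we have $Y_k=f_k(\eta_k\cup\{v\})$. So FKG gives
\[
\operatorname{Cov}'(Y_k,\1_{E_v})\ge\P'(E_v)\,\E'\bigl[f_k(\eta_k\cup\{v\})-f_k(\eta_k)\bigr].
\]
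The left side is at most $(\P'(E_v)\operatorname{Var}'Y_k)^{1/2}$. Dividing by $\P'(E_v)$, summing over $v$ and using \eqref{sumv}, we obtain
\[
q_k-Y_{k-1}\le|Q|\,(\operatorname{Var}'Y_k/p)^{1/2}.
\]

Let $F$ be the event that $\eta_N\neq\varnothing$ and $\hat\eta_0\ne\varnothing$, but $(x,0)\not\to(y,Nh)$. The set $\hat\eta_k$ is independent of $\F_{(k-1)h}$, and it is nonempty when the connection occurs. Therefore
\[
\P_\lambda(F)\le\E_\lambda[q_k-Y_{k-1};\ \eta_{k-1}\ne\varnothing]\le|Q|\bigl(\E_\lambda[(Y_k-Y_{k-1})^2]/p\bigr)^{1/2}.
\]
Squaring and summing over $k$ gives $N\,\P_\lambda(F)^2\le|Q|^2/p$. Take $N=\lceil4|Q|^6/p\rceil$ and sum over $x,y$. Then $Q$ merges on $[0,Nh]$ with probability at least $1/2$, and $Nh\le e^{a_1r}$ for a suitable $a_1$. Disjoint time intervals are independent, which finishes the proof.
\end{proof}

\subsection{From one scale to all scales}

\begin{lemma}\label{product}
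There is $a_2$ with the following property. If a cube $Q$ of side $r$ contains $k$ disjoint cubes with $\Gamma\ge u$, and $u\ge a_2r$, then $\Gamma(Q)\ge ku/3$.
\end{lemma}

\begin{proof}
Let $s=e^{u/2}$, and take $a_2$ large. By \eqref{life}, the probability that none of the $k$ cubes contains a path defined on $[js,(j+2)s]$ is at most $(2e^{-u/2})^k\le e^{-ku/3}$. By Lemma~\ref{merge}, and because $k\le r^d$, the probability that $Q$ does not merge on $[js,(j+1)s]$ is also at most $e^{-ku/3}$.

With probability at least $1/2$, neither failure occurs for any $j<J=\lfloor e^{ku/3}/4\rfloor$. Merging then joins each of these paths to the next, so $\tau_Q\ge Js$. Hence $\E_\lambda[\tau_Q]\ge Js/2\ge e^{ku/3}$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}$\Rightarrow$\textup{(iii)}]
Since $d\ge2$, we can fix an integer $m$ with $m^d\ge12m^{7/4}$ and $e^{-m^d/8}\le2^{-4}$. Set $a_0=a_2m$, and let $r$ be given by (ii). Put
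\[
r_j=m^jr,\qquad u_j=m^{7j/4}a_0r,\qquad p_j=\nu(\Gamma(Q_{r_j})<u_j).
\]
Then $u_j\ge a_2r_{j+1}$. Cut $Q_{r_{j+1}}$ into $m^d$ cubes of side $r_j$; their environments are independent. If a quarter of them have $\Gamma\ge u_j$, Lemma~\ref{product} gives $\Gamma(Q_{r_{j+1}})\ge u_{j+1}$.

As $p_0<1/2$, Hoeffding's inequality gives $p_1\le e^{-m^d/8}\le2^{-4}$. For $j\ge1$,
\[
p_{j+1}\le2^{m^d}p_j^{3m^d/4}\le p_j^{m^d/2}.
\]
So both $u_j$ and $\log(1/p_j)$ are at least $m^{7(j-1)/4}$. Since $\Gamma$ increases with the cube, (L) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{propG}}
Property (G1) follows from \eqref{speed}, time reversal and a union bound.

Let $r=\lceil(\log n)^{3/4}\rceil$, so that $e^{Cr}=n^{o(1)}$ while $\exp(-r^{3/2})$ is negligible. Tile $\Zd$ by the translates of $Q_r$ along $r\Zd$, which we call cells. By (L), outside a negligible set of environments, every cell meeting $B_{2n^2}$ has $\Gamma\ge r^{3/2}$. Fix such an environment. The bounds below are uniform in it.

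Let $Q$ be one of these cells, and let $T\le n$. By \eqref{life}, some $v\in Q$ starts a path of duration $T$ in $Q$ with probability at least $1/(2r^d)$. By \eqref{tunnel},
\begin{equation}\label{ignite}
\text{every $z\in Q$ starts such a path with probability at least }\pi=n^{-o(1)}.
\end{equation}
Take $T=\ell$ and reverse time. The events that $(x,j\ell)$ has a past, for $j\ge1$, are independent and have probability at least $\pi$. This proves (G3).

Let $h=\lceil e^{2a_1r}\log^2n\rceil=n^{o(1)}$. Outside an event of negligible probability, the following hold.
\begin{enumerate}
\item[(a)] Each cell $Q$ meeting $B_{2n^2}$ contains a path $\gamma_Q$ defined on $[0,2n^2]$.
\item[(b)] Each cube of side $r$ or $2r$ in $B_{3n^2}$ merges on $[k,k+h]$, for every integer $k\le2n^2$.
\item[(c)] Let $z\in B_{2n^2}$, and let $k\le2n^2$ be an integer. Suppose that the process issued from $(z,k)$ meets $B_{2n^2}$ at each time $k+jh$, $0\le j<\ell/(2h)$. Then, at one of these times, one of its particles starts a path of duration $h$ inside its cell. The same holds with time reversed.
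\end{enumerate}
Indeed, (a) follows from \eqref{life} and (b) from Lemma~\ref{merge}. For given $(z,k)$, (c) fails with probability at most $(1-\pi)^{\ell/(2h)}$, by \eqref{ignite} and the Markov property.

Let $(x,s)$ have a future. Apply (c) to the position of its path at time $\lceil s\rceil$, and then (b). With (G1), this shows that $(x,s)\to(\gamma_Q(k),k)$ for some integer $k\le s+\ell$ and some cell $Q$ meeting $B_{M\ell}(x)$. Likewise, if $(y,t)$ has a past, then $(\gamma_{Q'}(k'),k')\to(y,t)$ for some integer $k'\ge t-\ell$ and some cell $Q'$ meeting $B_{M\ell}(y)$.

Two adjacent cells lie in a cube of side $2r$. By (b), one can pass from the path of a cell to the path of an adjacent cell in time $h$. So $(x,s)\to(y,t)$ as soon as
\[
t-s\ge2\ell+dh(\|x-y\|+2M\ell+2).
\]
This gives (G2) for large $n$. The cells also tile $\HH$, and the same proof applies to $\G_n^\HH$. \qed

\section{From survival in a half-space to long lifetimes}\label{sechalf}

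In this section $\nu$ is i.i.d. We show that each of (i) and (v) implies the following density property, and that this property implies (ii).

\smallskip
\noindent\textbf{(D)} \emph{There are an integer $D\ge1$ and $\kappa\ge1$ with the following property. Put $W_L=(3D\Z^2\times\{0\}^{d-2})\cap B_{L/100}$. For every $\epsilon>0$ there is $n$ such that, for all large multiples $L$ of $3D$, with $\P$-probability at least $1-\epsilon$, the process $\xi^{B_n}$ enters $B_D(z)$ before time $\kappa L$ for at least $9/10$ of the points $z\in L(e_1+e_2)+W_{2L}$.}
\smallskip

Under (v), ergodicity gives a deterministic $c>0$ such that, almost surely, the process started from some site $x$ has visited all of $B_{ct}(x)$ by time $t$, for all large $t$. So (D) holds with $D=1$ and $\kappa=\max(1,2/c)$.

We will use the next lemma twice.

\begin{lemma}\label{attempts}
Let $T_1\le T_2\le\dots$ be stopping times, and let $x_i$ be $\F_{T_i}$-measurable sites such that the boxes $B_R(x_i)\times(T_i,T_i+1]$, for $T_i<\infty$, are disjoint. Let $F_i$ be an event determined by the Poisson points in the $i$th box, of conditional probability $c>0$ given $\F_{T_i}$. Then
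\[
\P_\lambda(T_k<\infty\text{ and none of }F_1,\dots,F_k\text{ occurs})\le1/(c^2k).
\]
\end{lemma}

\begin{proof}
Put $Z_i=\1_{\{T_i<\infty\}}(\1_{F_i}-c)$. For $i<j$, the variables $Z_i$ and $Z_j$ are independent given $\F_{T_j}$, and $Z_j$ has conditional mean zero. So $\E_\lambda[(Z_1+\dots+Z_k)^2]\le k$. On the event considered, this sum equals $-ck$.
\end{proof}

\subsection{Bricks}
Assume (i). This subsection and the next are a version of the construction of \cite{BGN}. The distinction between two shapes of bricks appears in \cite{CY,YC}. We give the details in the form needed for (D).

A \emph{seed} with centre $x$ and direction $e_i$ is the set $\{z\in B_m(x):z_i=x_i\}$. Let $S$ be the seed with centre $0$ and direction $e_1$. Start the process from $S$, and confine it to the \emph{brick} $[0,h]\times[-w,w]^{d-1}$, where $w\ge m$. Consider the top face or a lateral face, with outer normal $u$. The process \emph{plants a seed} through this face at time $t+1$ if, for some site $z$ of the face,
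\begin{itemize}
\item $z$ is infected at time $t$, and
\item sure paths inside $\{z\}\cup S'$ join $(z,t)$ to every point of $S'\times\{t+1\}$, where $S'$ is the seed centred at $z+u$ and orthogonal to $u$.
\end{itemize}
This does not depend on the environment outside the brick. Let $\Top(h,w)$ and $\Side(h,w)$ be the events that a seed is planted through the top face and through a lateral face, respectively. Both are increasing, and $\Side(h,w)$ increases with $h$.

\begin{lemma}\label{topside}
For every $\eta>0$ there are $m$ and $w_0\ge m$ such that, for all $h,w\ge w_0$, one of $\Top(h,w)$ and $\Side(h,w)$ has probability at least $1-\eta$.
\end{lemma}

\begin{proof}
By ergodicity along $e_2$, choose $m$ so that the process started from $S$ and confined to $\HH$ dies with probability at most $\eta^2/2$. Let $\mathcal D$ be the largest distance from $0$ that it reaches.

Let $R=m+1$. For the process confined to the brick, select infected points $(x_i,T_i)$ of the top and lateral faces greedily, in chronological order, subject to the disjointness condition of Lemma~\ref{attempts}. Let $N$ be their number. By that lemma, the probability that $N\ge k$ and no seed is planted is at most $1/(c^2k)$, where $c=c(m)$. If $N=0$, the process in $\HH$ dies.

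If $1\le N\le k$, all infected points of these faces lie in the $N$ boxes $B_{2R}(x_i)\times[T_i,T_i+1]$. Condition on the environment and the Poisson points inside the brick. With probability at least $c_k>0$, independent of $h$ and $w$, no bridge leaves the brick from one of these points. The process in $\HH$ then coincides with the one in the brick. Hence
\[
c_k\,\P(1\le N\le k)\le\P(\min(h,w)\le\mathcal D<\infty),
\]
which tends to $0$ as $\min(h,w)\to\infty$. Choosing $k$ and then $w_0$ large, we get $\P(\Top^c\cap\Side^c)\le\eta^2$. The FKG inequality concludes.
\end{proof}

\begin{lemma}\label{dich}
For every $\eta>0$ there is $m$ for which one of the following holds.
\begin{itemize}
\item \emph{Flat case.} For some integer $U\ge m$ divisible by $50$, we have $\P(\Side(w/50,w))\ge1-2\eta$ for both $w=U$ and $w=5U$.
\item \emph{Tall case.} For some $w\ge m$ and $h\ge w/50$, both $\Top(h,w)$ and $\Side(h+1,w)$ have probability at least $1-2\eta$.
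\end{itemize}
\end{lemma}

\begin{proof}
Take $U=50w_0$, and suppose that the flat inequality fails for $w\in\{U,5U\}$. If there is a largest $h\ge w/50$ with $\P(\Side(h,w))<1-2\eta$, then Lemma~\ref{topside} gives the tall case.

Otherwise $\P(\Top(h,w))\ge1-\eta$ for all large $h$. The process confined to the brick of infinite height then survives with probability at least $1-\eta$. While it is alive, its conditional probability of planting a lateral seed within two units of time is bounded below. So $\lim_h\P(\Side(h,w))\ge1-\eta$, a contradiction.
\end{proof}

Cut each face into closed \emph{pieces} by fixing the signs of those coordinates $2,\dots,d$ that vary on it. The top pieces are equivalent under the symmetries of the brick, and so are the lateral pieces. Fix $\epsilon_0>0$. By FKG, for $\eta$ small enough there is $T_0$ with the following property. In each of the two bricks of Lemma~\ref{dich}, a seed is planted before time $T_0$ through any prescribed piece of the relevant face, with probability at least $1-\epsilon_0$.

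A \emph{step} starts from an infected seed. It runs the process in a brick, suitably translated and rotated, based on that seed. It stops at the first seed planted through a prescribed piece, and fails if there is none within time $T_0$. If the brick is disjoint from those used earlier, its environment is independent of them. The step then succeeds with conditional probability at least $1-\epsilon_0$, by the strong Markov property.

\subsection{Routes, and proof that (i) implies (D)}
In the coordinates $3,\dots,d$ we always choose the piece that moves the seed towards $0$. These coordinates then remain bounded by the largest width of the bricks. In the tall case, put $U=10^5(h+1)$.

Let $\{i,j\}=\{1,2\}$ and $A\in\{U,5U\}$. A \emph{leg} leads from a seed of direction $e_i$, centred at $x$, to a seed of direction $e_j$, centred at $y$. It is defined as follows.

\emph{Flat case.} Make one step in the brick of width $w=A$, through the lateral face with normal $e_j$. Then $y_j-x_j=A+1$ and $0\le y_i-x_i\le U/10$. By induction, all bricks of earlier legs lie in $\{z_i<x_i\}$, which the new brick avoids.

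\emph{Tall case.} First make top steps, moving coordinate $j$ towards $x_j$, until coordinate $i$ has increased by at least $A$. Then make $100$ top steps that do not decrease coordinate $j$. End with a lateral step through the face with normal $e_j$. Then $y_i-x_i\in[A,A+U/10]$ and $y_j-x_j\in[0,U/10]$. The bricks of the first phase lie in $\{z_i<y_i-2w\}$, and the others lie in $\{z_j<y_j\}$. All later legs lie in $\{z_i\ge y_i-2w,\ z_j\ge y_j\}$.

In both cases, any sequence of successive legs uses disjoint bricks. Two legs lead from direction $e_1$ back to direction $e_1$, within distance $20U$ of their starting point. Their displacement in the first two coordinates lies, at our choice, in
\[
(5U,U)+[0,U/2]^2\quad\text{or}\quad(U,5U)+[0,U/2]^2 .
\]
Each choice increases $x_1+x_2$ by an amount in $[6U,7U]$. The first changes $x_1-2x_2$ by an amount in $[2U,4U]$, and the second by an amount in $[-10U,-8U]$.

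Let $D=1000U$, and let $\mathcal L$ be the oriented lattice generated by $D(2,1)$ and $D(1,2)$ in the first coordinate plane. Start from a seed of direction $e_1$ within $20U$ of $v\in\mathcal L$, and let $v'=v+D(2,1)$. Make pairs of legs, always pushing $x_1-2x_2$ towards $v_1-2v_2$, until $x_1+x_2\ge v'_1+v'_2$. The discrepancy in $x_1-2x_2$ decreases by at least $2U$ while it exceeds $10U$, and afterwards remains at most $10U$. So this \emph{route} ends within $20U$ of $v'$, and stays within $D/10$ of the segment $[v,v']$. It uses at most $N_0$ steps, where $N_0$ is an absolute constant. The route to $v+D(1,2)$ is symmetric. Two edges of $\mathcal L$ without a common endpoint are at distance at least $D$, so their routes use disjoint regions.

Infect at time $0$ the seeds of direction $e_1$ centred at $jD(1,-1)$, $|j|\le k$, and call these vertices \emph{active}. Examine the vertices of $\mathcal L$ one at a time, generation by generation. From an active vertex $v$, run the routes to those of its two children towards which no route has yet been tried. If all these routes succeed, call $v$ \emph{good} and make those children active.

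Among the routes run before $v$ is examined, the only one whose edge shares an endpoint with these new routes is the one that arrived at $v$. Its bricks are disjoint from the new ones, and it stopped at the time the new routes start. Each new route therefore meets a fresh environment and fresh Poisson points. The two new routes may overlap each other, but a union bound shows that $v$ is good with conditional probability at least $1-2N_0\epsilon_0$. Declare each inactive vertex good with this probability, independently.

Call a vertex \emph{open} if both its parents are good. By induction, every vertex on an oriented path of open vertices starting from the initial set is active. By (A2), for $\epsilon_0$ small, the open vertices dominate a Bernoulli percolation to which (A3) applies.

The lattice $\mathcal L$ contains $3D\Z^2$. In its coordinates, the set $L(e_1+e_2)+W_{2L}$ lies well inside the cone of (A3). An active vertex of generation $g$ has an infected seed within distance $D$ of it by time $gN_0T_0$. So (D) follows from (A3), with $n=kD+m$ and $k$ large. \qed

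\subsection{Proof that (D) implies (ii)}
We choose $\epsilon$ small depending only on $\kappa$ and $M$, then $n$ from (D), then $L$ large. \emph{Blocks} are the points $u$ of the planar lattice generated by $(1,1)$ and $(1,-1)$, each with its four neighbours. Put
\[
W(u)=Lu+W_L,\qquad C_i(u)=B_{(M\kappa+2+i)L}(Lu),\qquad T=\kappa L+1 .
\]
If $u$ and $v$ are neighbours, then $C_i(v)\subset C_{i+1}(u)$.

\emph{Good sites.} For $y\in W(u)$, consider the process started from $B_n(y)$ and confined to $C_0(u)$. Let $E_y$ be the event that, for each neighbour $v$ of $u$, it enters $B_D(z)$ during $[L/(2M),\kappa L]$ for at least half of the points $z\in W(v)$. We have $|W_{2L}|\le5|W_L|$. So (D), the lattice symmetries and \eqref{speed} give $\P(E_y)\ge1-5\epsilon$.

Call $y$ \emph{good} if $\P_\lambda(E_y)\ge1-\sqrt{5\epsilon}$, and call $u$ \emph{good} if at least $3/4$ of the sites of $W(u)$ are good. By Markov's inequality, used twice, $u$ is good with probability at least $1-4\sqrt{5\epsilon}$. This depends only on the environment in $C_0(u)$.

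\emph{Moves.} Fix $\lambda$. Let $u,v$ be neighbouring good blocks, and let $y\in W(u)$ be good. On $E_y$, the process enters $B_D(z)$ for at least $|W_L|/4$ \emph{good} sites $z\in W(v)$. This is where the density in (D) is used.

Apply Lemma~\ref{attempts} with $R=n+D$ to these sites and their entrance times, discarding a site if it is within $2R$ of one already kept. Let $F_i$ be the event that sure paths in $B_R(x_i)$ join every point of $B_R(x_i)\times\{T_i\}$ to every point of $B_R(x_i)\times\{T_i+1\}$. The number of sites kept tends to infinity with $L$. So, with $\P_\lambda$-probability at least $1-3\sqrt\epsilon$, the process covers $B_n(z)$ for some good $z\in W(v)$ at some time in $[L/(2M),T]$. We stop at the first such time, and call this a \emph{move} from $u$ to $v$. Moves end at good sites, so they can be repeated in the same environment.

\emph{Synchronization.} A configuration $\xi$ is \emph{$u$-strong} if the process started from $\xi\cap C_1(u)$ and confined to $C_1(u)$ covers $B_n(y)$, for some good $y\in W(u)$, at some time $\zeta\le2T$, with $\P_\lambda$-probability at least $1-\epsilon^{1/4}$. This property is increasing in $\xi$.

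Let $\xi$ be $u$-strong, and run the process from $\xi\cap C_2(u)$, confined to $C_2(u)$. We claim that it is $v$-strong at time $3T$ with probability at least $1-\epsilon'$, where $\epsilon'=(1+60\kappa M)\epsilon^{1/4}$.

From the first such time $\zeta$, move back and forth between $u$ and $v$, until the first arrival at $v$ at a time at least $3T$. This takes at most $20\kappa M$ moves, stays in $C_1(v)$, and ends by time $5T$. So some move fails with probability at most $60\kappa M\sqrt\epsilon$. On the other hand, suppose that $\zeta\le2T$ and that the configuration at time $3T$ is not $v$-strong. Given $\F_{3T}$, some move then fails with probability at least $\epsilon^{1/4}$. This proves the claim.

\emph{Lifetime.} The range of dependence of the good blocks depends only on $\kappa$ and $M$. By (A2) and (A3), for large $J$, with $\nu$-probability greater than $1/2$ there is a connected set of at least $cJ^2$ good blocks within distance $CJ$ of the origin. Fix such an environment. A tour of a spanning tree gives a walk $u_1,\dots,u_N$ on these blocks, with $N\ge cJ^2$, that visits each block at most five times.

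Let $Q$ be a deterministic cube of side at most $C'JL$, large enough to contain all the $C_2(u_i)$. Let $\xi_t$ be the process confined to $Q$ and started from $Q$. Declare $(i,k)$ open in two cases:
\begin{itemize}
\item $\xi_{3kT}$ is not $u_i$-strong;
\item the process restarted from $\xi_{3kT}\cap C_2(u_i)$ and confined to $C_2(u_i)$ is strong, a time $3T$ later, for the neighbours $u_{i\pm1}$ of $u_i$ on the walk.
\end{itemize}
Given $\F_{3kT}$, each site of row $k$ is open with probability at least $1-2\epsilon'$. These sites have a dependency graph whose degree is bounded in terms of $\kappa$ and $M$. Apply (A2) row by row, and then (A4). With probability at least $1/2$, an open path runs from row $0$ to row $\lfloor e^{cN}\rfloor$.

The initial configuration is strong for every $u_i$, so $\xi_{3kT}$ is $u_i$-strong at each site $(i,k)$ of this path. In particular it is nonempty. Hence $\Gamma(Q)\ge c'J^2$, which exceeds $a_0$ times the side of $Q$ when $J$ is large. \qed

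\subsection{Proof of Theorem~\ref{thequiv} and Corollary~\ref{cor}}
We have shown that each of (i) and (v) implies (ii), and that (ii)$\Rightarrow$(iii)$\Rightarrow$(iv). Clearly (iv)$\Rightarrow$(v). Under (iii), the proof of Lemma~\ref{first}, with $\G_n^\HH$ in place of $\G_n$, shows that the process in $\HH$ survives with positive probability. This is (i).

Condition (L) is preserved when $\nu$ increases, which gives (a). The set $\{\Gamma(Q_r)>a_0r\}$ is open and depends on finitely many rates, so (ii) is an open condition. This gives (b). Applying (b) with a smaller value of $\lambda_{\min}$ shows that the values of $\beta$ satisfying (i) form an open half-line, which gives (c). \qed

\section*{Appendix: quoted results}

\noindent\textbf{(A1)} (Garet and Marchand \cite[Th\'eor\`emes 5.2 and 5.3]{GM08}; see also \cite{GM12}.) Let $(\theta_n)$ be measure-preserving maps of a probability space, and let $f_n\ge0$ be integrable. Assume that
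\[
f_{n+p}\le f_n+f_p\circ\theta_n+r_{n,p},\qquad\sup_{n,p}\E[(r_{n,p}^+)^2]<\infty,
\]
and that $\frac1n\bigl(f_{nk}-\sum_{i<n}f_k\circ\theta_k^i\bigr)^+\to0$ almost surely for every $k$. Then $f_n/n$ converges almost surely.

\smallskip
\noindent\textbf{(A2)} (Liggett, Schonmann and Stacey \cite{LSS}.) For all $\Delta$ and $p<1$ there is $\epsilon>0$ with the following property. Consider a site percolation on a graph of degree at most $\Delta$. If each site is open with probability at least $1-\epsilon$ given the states of the sites not adjacent to it, then the percolation dominates Bernoulli percolation of parameter $p$.

\smallskip
The last two statements are standard facts on Bernoulli oriented site percolation with $p$ close enough to $1$.

\smallskip
\noindent\textbf{(A3)} On $\Z^2$, with steps $(1,0)$ and $(0,1)$, let $\mathcal C_k$ be the set reached by open paths from $\{(j,-j):|j|\le k\}$, $k\ge0$. There are numbers $\pi_k\ge3/4$ tending to $1$ such that the following holds. For every nondegenerate closed parallelogram $P$ in the cone $\{j/2<i<2j\}$ and every sublattice $Z$ of finite index,
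\[
\liminf_{L\to\infty}\P\bigl(|\mathcal C_k\cap Z\cap LP|\ge\tfrac9{10}|Z\cap LP|\bigr)\ge\pi_k .
\]
This follows from the results of \cite{Du}. On survival, $\mathcal C_k$ agrees between its two edges with the process started from the whole line, and the edge speeds tend to their maximal values as $p\to1$. The latter process contains the stationary field of sites with an infinite backward open path. This field is mixing, and its density tends to $1$ as $p\to1$.

\smallskip
\noindent\textbf{(A4)} (\cite{Du,DS}.) There is $c>0$ such that in $\{1,\dots,N\}\times\Z_+$, with steps $(\pm1,1)$, an open path joins row $0$ to row $\lfloor e^{cN}\rfloor$ with probability tending to $1$ as $N\to\infty$.

\begin{thebibliography}{99}

\bibitem{BGN} D.~J. Barsky, G.~R. Grimmett and C.~M. Newman. Percolation in half-spaces: equality of critical densities and continuity of the percolation probability. \emph{Probab. Theory Related Fields} 90 (1991), 111--148.

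\bibitem{BG} C.~Bezuidenhout and G.~Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18 (1990), 1462--1482.

\bibitem{Bo} D.~Boivin. First passage percolation: the stationary case. \emph{Probab. Theory Related Fields} 86 (1990), 491--499.

\bibitem{BDS} M.~Bramson, R.~Durrett and R.~H. Schonmann. The contact process in a random environment. \emph{Ann. Probab.} 19 (1991), 960--983.

\bibitem{CY} X.~Chen and Q.~Yao. The complete convergence theorem holds for contact processes on open clusters of $\Z^d\times\Z^+$. \emph{J. Stat. Phys.} 135 (2009), 651--680.

\bibitem{Du} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984), 999--1040.

\bibitem{DS} R.~Durrett and R.~H. Schonmann. The contact process on a finite set II. \emph{Ann. Probab.} 16 (1988), 1570--1583.

\bibitem{GM08} O.~Garet and R.~Marchand. La forme asymptotique du processus de contact en environnement al\'eatoire. arXiv:0807.0426.

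\bibitem{GM12} O.~Garet and R.~Marchand. Asymptotic shape for the contact process in random environment. \emph{Ann. Appl. Probab.} 22 (2012), 1362--1410.

\bibitem{GM14} O.~Garet and R.~Marchand. Large deviations for the contact process in random environment. \emph{Ann. Probab.} 42 (2014), 1438--1479.

\bibitem{GrM} G.~R. Grimmett and J.~M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990), 439--457.

\bibitem{Ha} T.~E. Harris. Additive set-valued Markov processes and graphical methods. \emph{Ann. Probab.} 6 (1978), 355--378.

\bibitem{Jo} J.~Jorritsma. Exploration-based proof of the Kozma--Nitzan inequality. arXiv:2612.12949. (See there for the earlier proofs.)

\bibitem{KN} G.~Kozma and S.~Nitzan. A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality. arXiv:2401.12397.

\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.

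\bibitem{MMVY} T.~Mountford, J.-C. Mourrat, D.~Valesin and Q.~Yao. Exponential extinction time of the contact process on finite graphs. \emph{Stochastic Process. Appl.} 126 (2016), 1974--2013.

\bibitem{SV} B.~Schapira and D.~Valesin. Extinction time for the contact process on general graphs. \emph{Probab. Theory Related Fields} 169 (2017), 871--899.

\bibitem{Yao} Q.~Yao. Phase transition for the contact process in a random environment on $\Z^d\times\Z^+$. arXiv:1802.10459.

\bibitem{YC} Q.~Yao and X.~Chen. The complete convergence theorem holds for contact processes in a random environment on $\Z^d\times\Z^+$. \emph{Stochastic Process. Appl.} 122 (2012), 3066--3100.

\end{thebibliography}

\end{document}
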